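# A short proof of Tikuisis's theorem on subhomogeneous approximation of C(X) in C(X,A)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tikuisis characterised the unital C\*-algebras $A$ such that, for every $n$-dimensional $X$, the algebra $C(X)$ is approximated inside $C(X,A)$ by subhomogeneous algebras of dimension less than $n$. His proof rests on the approximation of subhomogeneous algebras by noncommutative cell complexes. We give an elementary proof of the full theorem, using instead an explicit retraction of tuples of Hermitian matrices onto commuting tuples. The proof also gives the optimal constant in the resulting non-approximation theorem.

## 1. Introduction

Let $n\ge1$. We give $\mathbb R^n$ the maximum norm, so that $D^n=[-1,1]^n$ and $S^{n-1}=\partial D^n$. We identify $C(X)$ with $C(X,\mathbb C1_A)\subseteq C(X,A)$. We say that $C(X)$ is *approximated in $C(X,A)$* by a class of algebras if, for each finite $F\subset C(X)$ and $\varepsilon>0$, some C\*-subalgebra $B\subseteq C(X,A)$ in the class satisfies $\operatorname{dist}(f,B)<\varepsilon$ for all $f\in F$.

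**Theorem** (Tikuisis [T, Theorem 1.1]). *For a unital C\*-algebra $A$, the following are equivalent.*

*(i) For every $n$-dimensional compact Hausdorff space $X$, $C(X)$ is approximated in $C(X,A)$ by commutative C\*-algebras of topological dimension at most $n-1$.*

*(ii) The same holds with "subhomogeneous" in place of "commutative".*

*(iii) There is a \*-homomorphism $\phi:C(S^{n-1})\to C(D^n,A)$ with $\phi(f)|_{S^{n-1}}=f$ for all $f$.*

*If $A\cong A\otimes A$ for some C\*-tensor norm, these are also equivalent to (i) with the words "$n$-dimensional" removed.*

### Previous work

The implication (i)⇒(ii) is trivial, and (iii)⇒(i) is essentially an argument of Kirchberg and Rørdam [KR, Proposition 3.5]. The difficulty is (ii)⇒(iii). The only earlier proof I know is the one in [T], which has five stages:

1. Replace subhomogeneous algebras by images of noncommutative cell complexes, using a theorem of Elliott, Niu, Santiago and Tikuisis [ENST, Theorem 2.15]. That theorem requires a semiprojectivity theorem, proved by showing that certain spaces of representations are finite-dimensional and locally contractible.
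2. Build commutative subalgebras of controlled dimension, cell by cell.
3. Extract commuting coloured partitions of unity.
4. Use the nerve of a special cover of $D^n$ to obtain (iii) approximately.
5. Make the solution exact with a homotopy theorem for absolute neighbourhood retracts.

### What is new

Sections 3 and 4 prove (ii)⇒(iii) without these five stages. We work only with the coordinate functions $x_1,\dots,x_n$ of $D^n$. We replace their approximants by commuting elements with no common zero, and then normalise. Besides basic C\*-algebra theory, this uses only the two textbook facts (F1) and (F2) below.

The argument needs just one subhomogeneous algebra of dimension less than $n$ at distance less than $1$ from each $x_i$. This gives a sharp form of [T, Corollary 1.2], stated in Section 6.

For completeness, Section 5 proves the remaining implications. The ideas there are those of [KR] and [T].

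## 2. Conventions and two standard facts

A *tuple* in a C\*-algebra is a finite sequence $b=(b_1,\dots,b_m)$ of **self-adjoint** elements. Put
$$\|b\|=\max_i\|b_i\|,\qquad \gamma(b)=\max_{i,j}\|[b_i,b_j]\|.$$
For a commuting tuple $c$ in a unital algebra, define $|c|=\max_i|c_i|$ by functional calculus. Call $c$ *nonsingular* if $|c|$ is invertible, that is, if $0\in\mathbb R^m$ is not in the joint spectrum of $c$. Both commutativity and nonsingularity can be checked in irreducible representations.

We write $B^+$ for $B$ with a new unit adjoined, whether or not $B$ is unital.

For subhomogeneous $B$, the classes of $j$-dimensional irreducible representations form a locally compact Hausdorff space $\operatorname{Prim}_jB$. The *topological dimension* $\dim B$ is the supremum of the covering dimensions of the compact subsets of these spaces. For separable $B$ it equals the decomposition rank and the nuclear dimension ([W]; see also [ENST, §1]). Using either of those as the definition gives the same theorem, even for nonseparable algebras. Indeed, a bound on nuclear dimension passes to some separable subalgebra containing any given finite set [WZ, Proposition 2.6], and the approximating algebras we construct are separable.

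**(F1) The top layer of a subhomogeneous algebra** ([D, §3.6], [F, Theorem 3.2]). Suppose the irreducible representations of $B$ have dimension at most $k$. Let $I$ be the common kernel of those of dimension less than $k$, and let $P=\operatorname{Prim}_kB$. Then:

- The irreducible representations of $B/I$ are exactly those of $B$ of dimension less than $k$. In particular, $\dim B/I\le\dim B$.
- $I$ is the algebra of continuous sections vanishing at infinity of a locally trivial $M_k$-bundle over $P$, whose transition maps act by unitary conjugation.

Thus each $a\in B^+$, being a multiplier of $I$, defines a bounded continuous section $p\mapsto a(p)$. Every irreducible representation of $B^+$ either is evaluation at some $p\in P$ or factors through $B^+/I=(B/I)^+$.

**(F2) General position.** If $K$ is compact Hausdorff and $\dim K<m$, then the nowhere-zero maps form a dense open subset of $C(K,\mathbb R^m)$.

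To see density, approximate a given map by a finite sum $\sum h_\alpha y_\alpha$, where $y_\alpha\in\mathbb R^m$ and $(h_\alpha)$ is a partition of unity with at most $m$ members nonzero at each point. Then perturb the $y_\alpha$ so that any $m$ or fewer of them are linearly independent.

## 3. Making tuples commute

The first lemma is a continuous version of the familiar device of merging nearby eigenvalues, as used for almost commuting matrices by Pearcy and Shields [PS].

**Lemma 1.** *For all $k,m\ge1$ there is a continuous map $r$ from $m$-tuples in $M_k$ to commuting $m$-tuples in $M_k$ which fixes every commuting tuple and is equivariant under unitary conjugation.*

*Proof.* For each $i$ we define a map $r_i$ that makes the $i$th entry commute with the others. Given $b$, put
$$a=b_i,\qquad \delta=\max_j\|[a,b_j]\|_2^{1/2},$$
where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. If $\delta=0$, put $r_i(b)=b$. Otherwise let $\lambda_1\le\dots\le\lambda_k$ be the eigenvalues of $a$, and set
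$$g(t)=t-\operatorname{length}\Big((-\infty,t]\cap\bigcup_p[\lambda_p,\lambda_p+\delta]\Big),\qquad h(t)=\max(1-|t|/\delta,\,0).$$
Define $r_i(b)=b'$ by
$$b_i'=g(a),\qquad b_j'=h(\operatorname{ad}a)(b_j)\quad(j\ne i).$$
Here $\operatorname{ad}a=[a,\cdot\,]$ is a self-adjoint operator on $(M_k,\|\cdot\|_2)$. These formulas are equivariant.

In an orthonormal eigenbasis of $a$ we have $(b_j')_{pq}=h(\lambda_p-\lambda_q)(b_j)_{pq}$ for $j\neq i$, so $b'_j$ is self-adjoint. If this entry is nonzero, then $|\lambda_p-\lambda_q|<\delta$, and so $g(\lambda_p)=g(\lambda_q)$. Hence $b_i'$ commutes with every $b_j'$.

Where $\delta>0$, the functions $g$ and $h$ depend continuously on $b$, uniformly on $\mathbb R$, so $r_i$ is continuous there. Since $|g(t)-t|\le k\delta$ and $|1-h(t)|\le|t|/\delta$, we also have
$$\|b_i'-b_i\|\le k\delta,\qquad \|b_j'-b_j\|_2\le\|[a,b_j]\|_2/\delta\le\delta\quad(j\ne i).$$
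This gives continuity where $\delta=0$.

Finally, suppose that $b_l$, with $l\ne i$, already commutes with all entries of $b$. Then $b_l'=b_l$, and it commutes with all entries of $b'$, because these are polynomials in the entries of $b$. So $r=r_m\circ\dots\circ r_1$ works. ∎

Since $r$ is continuous and fixes the zero set of $\gamma$, compactness gives:
$$\text{on each bounded set of tuples in }M_k,\quad \|r(b)-b\|\to0\ \text{ uniformly as }\ \gamma(b)\to0. \tag{1}$$

The next lemma applies $r$ fibrewise. A related stability result for the algebras $C(X,M_k)$ is [ENST, Corollary 2.13], which we do not use.

**Lemma 2.** *Let $B$ be subhomogeneous, let $m\geq1$, and let $(b^\nu)$ be a bounded sequence of $m$-tuples in $B^+$ with $\gamma(b^\nu)\to0$. Then there are commuting tuples $c^\nu$ in $B^+$ with $\|c^\nu-b^\nu\|\to0$. If $\dim B<m$, they can be chosen nonsingular.*

*Proof.* We induct on a bound $k$ for the dimensions of the irreducible representations of $B$. If $k=0$, then $B^+=\mathbb C$, and we only need that $\mathbb R^m\setminus\{0\}$ is dense in $\mathbb R^m$.

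For $k\ge1$, take $I$ and $P$ from (F1). Apply the inductive hypothesis to $B/I$, and lift the resulting corrections to tuples in $B^+$ with norms tending to $0$. We may then assume that each $b^\nu$ commutes modulo $I$ and, if $\dim B<m$, is nonsingular modulo $I$.

*Commutativity.* By equivariance of $r$, the formula
$$e^\nu(p)=r(b^\nu(p))-b^\nu(p)\qquad(p\in P)$$
defines a tuple of continuous sections. The commutators of $b^\nu$ lie in $I$, so they vanish at infinity. By (1), so does $e^\nu$, which is therefore a tuple in $I$. By (1) again, $\|e^\nu\|\to0$. The tuple $c^\nu=b^\nu+e^\nu$ commutes modulo $I$ and at every $p\in P$, so it commutes.

*Nonsingularity.* Suppose $\dim B<m$. It suffices to approximate each $c=c^\nu$ arbitrarily well by nonsingular commuting tuples. For every sufficiently small $\eta>0$ we have $|c|\ge2\eta$ modulo $I$. Then $(2\eta-|c|)_+\in I$, so $|c(p)|\ge\eta$ for all $p$ outside some compact set $K\subseteq P$.

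Let $\lambda_{i,1}(p)\le\dots\le\lambda_{i,k}(p)$ be the eigenvalues of $c_i(p)$. Every joint eigenvalue of $c(p)$ is the value at $p$ of one of the $k^m$ continuous maps
$$f_J=(\lambda_{1,j_1},\dots,\lambda_{m,j_m}):P\to\mathbb R^m,\qquad J\in\{1,\dots,k\}^m.$$
A finite intersection of dense open sets is dense. So by (F2) there is $z\in C(K,\mathbb R^m)$ with $\|z\|<\eta$ such that no $f_J-z$ has a zero on $K$. Extend $z$ by Tietze's theorem to an element of $C_0(P,\mathbb R^m)$ with $\|z\|<\eta$, and regard it as a tuple of scalar sections in $I$.

The tuple $c-z$ commutes. It is nonsingular at points of $K$ by the choice of $z$, at other points of $P$ because $\|z\|<\eta$, and modulo $I$ because $c$ is. Hence it is nonsingular. ∎

## 4. Proof that (ii) implies (iii)

Let $x=(x_1,\dots,x_n)$ be the coordinate functions of $D^n$, a central tuple in $C(D^n,A)$. Condition (iii) can be restated as follows.

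> **(R$_n$)** There is a nonsingular commuting $n$-tuple $v$ in $C(D^n,A)$ with $v=x$ on $S^{n-1}$.

Indeed, given $v$, the tuple $v|v|^{-1}$ has joint spectrum in $S^{n-1}$, and $\phi(f)=f(v|v|^{-1})$ satisfies (iii). Conversely, given $\phi$, the projection $1-\phi(1)$ vanishes on $S^{n-1}$, and hence on the connected space $D^n$. So $v_i=\phi(x_i|_{S^{n-1}})$ defines a tuple as in (R$_n$), with $|v|=1$.

Condition (ii) for $X=D^n$ supplies the hypothesis of the following proposition.

**Proposition 3.** *Suppose that $B\subseteq C(D^n,A)$ is subhomogeneous, $\dim B<n$, and $\operatorname{dist}(x_i,B)<1$ for $i=1,\dots,n$. Then (R$_n$) holds.*

*Proof.* Choose self-adjoint $b_i\in B$ with $\|b_i-x_i\|<1$. Let $\rho:B^+\to C(D^n,A)$ be the unital extension of the inclusion.

We construct, for $m=1,\dots,n$ in turn, a commuting $m$-tuple $c$ in $B^+$ with
$$\|\rho(c_i)-x_i\|<1\qquad(i\le m). \tag{2}$$
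Given $c_1,\dots,c_{m-1}$ from the previous step, average $b_m$ over the unitaries they generate:
$$a^\nu=\frac1{\nu^{m-1}}\int_{[0,\nu]^{m-1}}u_t\,b_m\,u_t^*\,dt,\qquad u_t=\exp\Big(\mathrm i\sum_{j<m}t_jc_j\Big).$$
For $m=1$ this means $a^\nu=b_1$. Since $x_m$ is central,
$$\|\rho(a^\nu)-x_m\|\le\|b_m-x_m\|<1.$$
Since $\partial_{t_j}(u_tb_mu_t^*)=\mathrm i[c_j,u_tb_mu_t^*]$, integrating in $t_j$ gives
$$\|[c_j,a^\nu]\|\le2\|b_m\|/\nu.$$
Apply Lemma 2 to the bounded sequence $(c_1,\dots,c_{m-1},a^\nu)$ and take $\nu$ large. This gives a commuting $m$-tuple satisfying (2). At the last step $m=n>\dim B$, so we may take it nonsingular.

Thus $d=\rho(c)$ is a nonsingular commuting $n$-tuple in $C(D^n,A)$ with $\theta:=\|d-x\|<1$. Choose a continuous $\chi:D^n\to[0,1]$ that is $0$ on $[-\theta,\theta]^n$ and $1$ on $S^{n-1}$, and put
$$v=(1-\chi)d+\chi x.$$
This tuple commutes and equals $x$ on $S^{n-1}$. At a point $y\in[-\theta,\theta]^n$, the tuple $v(y)=d(y)$ is nonsingular. At any other point $y$, some $i$ satisfies $|y_i|>\theta\ge\|v_i(y)-y_i\|$, so $v_i(y)$ is invertible. Hence $v$ is nonsingular. ∎

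## 5. The remaining implications

As noted, (i)⇒(ii) is trivial. The next proposition gives (iii)⇒(i), because the spectrum of a quotient of $C(L)$ is a closed subset of $L$.

**Proposition 4.** *Assume (iii). Let $X$ be compact Hausdorff with $\dim X\le n$, let $F\subset C(X)$ be finite, and let $\varepsilon>0$. Then there are a finite simplicial complex $L$ of dimension at most $n-1$ and a unital \*-homomorphism $\psi:C(L)\to C(X,A)$ whose image is at distance less than $\varepsilon$ from each $f\in F$.*

*Proof.* Cover $X$ by finitely many nonempty open sets $U_\alpha$ such that each point lies in at most $n+1$ of them and each $f\in F$ varies by less than $\varepsilon$ on each of them. Choose points $y_\alpha\in U_\alpha$ and a subordinate partition of unity $(h_\alpha)$. Then $h=(h_\alpha)$ maps $X$ into the $n$-skeleton $\Sigma$ of the simplex whose vertices are the indices $\alpha$. Let $L$ be the $(n-1)$-skeleton.

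Identify each $n$-simplex $\sigma$ of $\Sigma$ with $D^n$. For $g\in C(L)$, define $\Phi(g)\in C(\Sigma,A)$ to be $g$ on $L$ and $\phi(g|_{\partial\sigma})$ on each such $\sigma$. These definitions agree on overlaps by (iii). The map $\Phi$ is a unital \*-homomorphism, and
$$\|\Phi(g)|_\sigma\|\le\|g|_{\sigma\cap L}\|\quad\text{for every simplex }\sigma\text{ of }\Sigma. \tag{3}$$
Put $\psi(g)=\Phi(g)\circ h$.

For $f\in F$, let $g_f\in C(L)$ be affine on each simplex, with value $f(y_\alpha)$ at the vertex $\alpha$. Given $y\in X$, let $\sigma$ be the simplex spanned by $\{\alpha:h_\alpha(y)>0\}$. Then $h(y)\in\sigma$, and $|g_f-f(y)|<\varepsilon$ at the vertices of $\sigma$, hence on $\sigma\cap L$. Applying (3) to $g_f-f(y)$ gives $\|\psi(g_f)(y)-f(y)\|<\varepsilon$. ∎

**Proof of the last sentence of the Theorem.** The unrestricted form of (i) clearly implies (i). Conversely, assume (R$_n$), and let $\mu:A\otimes A\to A$ be an isomorphism.

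If $v$ witnesses (R$_m$), then
$$(y,t)\longmapsto\big((1-|t|)v(y)+|t|y,\ t\big),\qquad (y,t)\in D^m\times[-1,1],$$
witnesses (R$_{m+1}$). So Proposition 4 holds with any $m\ge n$ in place of $n$.

Fix a compact Hausdorff space $X$, a finite set $F\subset C(X)$, and $\varepsilon>0$. Consider unital \*-homomorphisms $\psi:C(Y)\to C(X,A)$, with $Y$ compact, metrisable and finite-dimensional, for which there are $g_f\in C(Y)$ satisfying
$$\|\psi(g_f)-f\|<\varepsilon\qquad(f\in F).$$
One exists, since the spectrum of $C^*(1,F)$ embeds in $\mathbb C^F$. Choose one with $m=\dim Y$ minimal. We must show that $m<n$.

Define a unital \*-homomorphism $\Psi:C(Y,A)=C(Y)\otimes A\to C(X,A)$ by
$$\Psi(g\otimes a)(y)=\mu\big(\psi(g)(y)\otimes a\big)\qquad(y\in X).$$
Since each $f\in F$ is scalar-valued, $\|\Psi(g_f\otimes1)-f\|=\|\psi(g_f)-f\|<\varepsilon$. If $m\ge n$, Proposition 4 gives a unital \*-homomorphism $\psi':C(L)\to C(Y,A)$, with $\dim L<m$, whose image is as close as we like to the elements $g_f\otimes1$. Then $\Psi\circ\psi'$ contradicts the minimality of $m$. This completes the proof of the Theorem. ∎

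## 6. The sharp non-approximation statement

**Corollary 5.** *Let $A$ be unital with $[1_A]\ne0$ in $K_0(A)$. For example, $A$ may be any unital C\*-algebra with a tracial state, such as a UHF algebra or $\mathcal Z$. Then every subhomogeneous $B\subseteq C([-1,1]^n,A)$ with $\dim B<n$ satisfies*
$$\max_i\operatorname{dist}(x_i,B)=1.$$
*In particular, $C(D^n,A)$ is not locally approximated by subhomogeneous algebras of topological dimension less than $n$.*

*Proof.* The maximum is at most $1$ because $\|x_i\|=1$. If it is smaller, Proposition 3 gives $\phi$ as in (iii), and we apply the $K$-theoretic obstruction noted in [T].

Fix $p\in S^{n-1}$ and let $J=C_0(S^{n-1}\setminus\{p\})\cong C_0(\mathbb R^{n-1})$. The formula
$$\phi_t(f)(y)=\phi(f)\big((1-t)y+tp\big),\qquad 0\le t\le1,$$
defines a homotopy of \*-homomorphisms $J\to J\otimes A$ from $f\mapsto f\otimes1_A$ to $0$. So the $(n-1)$-fold suspension of the unital map $\mathbb C\to A$ is null-homotopic. By Bott periodicity, $[1_A]=0$, a contradiction. ∎
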